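\documentclass[a4paper,10pt]{book}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title{On the wave equation with self-generated Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\frontmatter
The wave equation with a cubic convolution $(|x|^{-\gamma}\ast u^2)u$ describes a massless field moving in a repulsive potential created by the field itself. Its study goes back to Menzala and Strauss. Small solutions are known to scatter when the potential decays fast enough, and the Schr\"odinger counterpart has a well developed large data theory. For the wave equation, the behaviour of large solutions in the energy sub-critical range has remained open. In the Coulomb case $\gamma=1$ no asymptotic profile seems to be known, even for small data.

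We consider compactly supported data of finite energy and arbitrary size in dimensions $d\geq 3$. For $1\leq\gamma\leq\min\{d-2,3\}$ we show that every radial solution has a scattering profile, which solves the one-dimensional Klein-Gordon equation after a change of variables determined by the solution. In the Coulomb case the energy falls behind every light cone according to an explicit limit law, and no nonzero radial solution scatters. We then prove scattering to free waves for all solutions if $3\leq\gamma<4$, and for all radial solutions if $d\geq4$, $3-\sqrt2<\gamma<4$ or $d=3$, $7/3<\gamma<3$.

\tableofcontents
\mainmatter

\chapter{Introduction}

Let $d\geq3$ and $1\leq\gamma<\min\{4,d\}$. The subject of this work is the defocusing equation
\begin{equation}\label{equation}
 \partial_t^2u-\Delta u+\Phi u=0,\qquad \Phi(x,t)=\int_{\Rm^d}\frac{u(x',t)^2}{|x-x'|^\gamma}\dd x',
\end{equation}
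for a real-valued function $u$. Its conserved energy is
\[
 E=\int_{\Rm^d}e(x,t)\dd x,\qquad e=\frac12|u_t|^2+\frac12|\nabla u|^2+\frac14\Phi u^2 .
\]
We call \eqref{equation} the Hartree wave equation. It is energy sub-critical because $\gamma<4$. The main example is $d=3$, $\gamma=1$, where $\Phi$ is the Coulomb potential of the density $u^2$.

\section{Background}

\paragraph{Schr\"odinger and Klein-Gordon equations} For these equations with a defocusing Hartree term and $2<\gamma<\min\{4,d\}$, large solutions scatter in the energy space. See Ginibre-Velo \cite{GVHartree} and Nakanishi \cite{Nakanishi} for the former and Miao-Zheng \cite{MiaoZheng} for the latter. When $\gamma=1$ a logarithmic phase correction of Dollard's type \cite{Dollard} appears. For small data this was shown by Hayashi-Naumkin \cite{HN} for the Schr\"odinger equation, and by Pusateri \cite{Pusateri} for the boson star equation. Xie \cite{Xie} has recently treated large data for the three-dimensional defocusing Schr\"odinger equation. In all these problems a conservation law bounds the $L^2$ norm of the solution, which is the total charge creating the potential.

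\paragraph{Wave equation} The Cauchy problem for \eqref{equation} was studied by Menzala-Strauss \cite{MS}. Their work, Mochizuki \cite{Mochizuki} and Hidano \cite{Hidano} give small data scattering in various ranges of $\gamma>2$. In dimension 3, Hidano reached every $\gamma$ slightly above $2$ and showed that small solutions of the focusing equation may blow up if $\gamma<2$. Kubo \cite{Kubo} obtained small global solutions at $\gamma=2$. The closest large data result that we know is due to Miao-Zhang-Zheng \cite{MZZ}. They proved that radial solutions with $\gamma=3$, $d\geq4$ scatter, under the a priori assumption that they stay bounded in $\dot H^{1/2}\times\dot H^{-1/2}$. We know of no unconditional scattering theorem for large solutions with $\gamma<4$, and of no description of the asymptotic behaviour for $\gamma<2$.

For the local nonlinearity $|u|^{p-1}u$ there is a large data theory based on weighted energy estimates, see Shen \cite{ShenRadial,ShenInward} and Yang \cite{Yang}. It does not carry over to \eqref{equation}, for two reasons:
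\begin{itemize}
 \item The interaction is instantaneous. There is no Lorentz invariance and no local energy flux law of the usual form. Multipliers with an $x$-dependent coefficient in front of $u_t$ produce nonlocal errors without a sign.
 \item The norm $\|u(t)\|_{L^2}$ is not conserved, so even the size of $\Phi$ is not known in advance.
\end{itemize}

\paragraph{Coulomb waves} Our starting point is the work of Li, Luo and Shen \cite{LLS} on the fixed potential $1/|x|$. They used inward/outward energy theory to confine the energy to a neighbourhood of the light cone. There they replaced the null variable $t+|x|$ by $\ln(t+|x|)$, which turns the Coulomb potential into a constant mass. Radial Coulomb waves therefore have Klein-Gordon scattering profiles, and their energy lags behind the cone by a distance of order $\ln t$. Fan-Shen \cite{FanShen} considered other fixed repulsive potentials. We apply the idea of \cite{LLS} to a potential which is unknown and depends on time.

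\section{Goal of this paper}

We study solutions of \eqref{equation} with compactly supported data, with no assumption on their size and no regularity beyond finite energy.
\begin{itemize}
 \item We first show that the inward energy decays at a polynomial rate. The weighted Morawetz estimates of \cite{LLS} are not available. We replace them by a combination of the two classical identities of Morawetz \cite{Morawetz61,Morawetz68}, with coefficients depending on $t$ only.
 \item We then find the scattering profile of radial solutions. The logarithm of \cite{LLS} is replaced by the integral of $\Phi$ along the light cone. The main difficulty is to show that no energy escapes to zero or infinite frequency. For this we use the momentum in place of the energy, since the momentum is affected only by the spatial derivative of $\Phi$.
 \item Finally we prove scattering to free waves in a wide range of exponents, which for $d\geq4$ extends below $\gamma=2$.
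\end{itemize}

\section{Notations}

It is convenient to give the data at a time $t_0\geq1$. We call $u$ a \emph{localized solution} if $(u,u_t)|_{t=t_0}\in H^1\times L^2$ vanishes for $|x|>t_0$. Up to a time translation this covers all compactly supported data of finite energy. Such a solution vanishes for $|x|>t\geq t_0$. We only discuss $t\to+\infty$, as the equation is reversible. We say that $u$ \emph{scatters} if there is a finite-energy solution $v$ of $\partial_t^2v-\Delta v=0$ with
\[
 \lim_{t\to+\infty}\|(u,u_t)(t)-(v,v_t)(t)\|_{\dot H^1\times L^2}=0 .
\]
We write $r=|x|$ and $2^*=2d/(d-2)$. The area of $\mathbb S^{d-1}$ is $\sigma$, the angular part of the gradient is $\slashed\nabla$, and $\lambda=(d-1)(d-3)/4$. Radial functions are also viewed as functions of $(r,t)$. The charge and the potential energy are
\[
 m(t)=\int_{\Rm^d}u^2\dd x,\qquad P(t)=\frac14\int_{\Rm^d}\Phi u^2\dd x .
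\]
A norm without a subscript is the $L^2$ norm in space. Implicit constants may depend on $d$, $\gamma$ and the solution, but not on $t$.

\paragraph{The clock} For a radial localized solution we define
\begin{equation}\label{clock}
 \tau(t)=\int_{t_0}^t\Phi(t',t')\dd t' .
\end{equation}
If $d=3$ and $\gamma=1$, Newton's theorem gives $\tau(t)=\int_{t_0}^t m(t')\dd t'/t'$.

\paragraph{The Klein-Gordon group} Let $\hat G$ be the unitary Fourier transform of $G\in L^2(\Rm)$. We define a unitary group, which preserves real functions, by
\[
 \widehat{\mathbf U(\tau)G}(\xi)=e^{-\ii\tau/(2\xi)}\hat G(\xi).
\]
The function $\phi(y,\tau)=(\mathbf U(\tau)G)(y)$ solves $2\phi_{y\tau}=\phi$. In the variables $X=(\tau+y)/2$ and $T=(\tau-y)/2$ this is the Klein-Gordon equation $\phi_{TT}-\phi_{XX}+2\phi=0$.

\section{Main results}

The first two theorems concern the range
\begin{equation}\label{range}
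 1\leq\gamma\leq\min\{d-2,\,3\},
\end{equation}
in which $|x|^{-\gamma}$ is superharmonic. It contains $\gamma=1$ in every dimension $d\geq3$.

\begin{theorem}[Scattering profile]\label{thm profile}
 Assume \eqref{range} and let $u$ be a radial localized solution. Then there is a real-valued $G\in L^2(\Rm)$ with $\|G\|^2=E$ such that
 \[
  \lim_{t\to+\infty}\left\|(u_t,\nabla u)(x,t)-\frac{\big(\mathbf U(\tau(t))G\big)(|x|-t)}{\sigma^{1/2}\,|x|^{(d-1)/2}}\left(1,-\frac{x}{|x|}\right)\right\|_{L^2(\Rm^d)}=0 .
 \]
\end{theorem}

\begin{theorem}[Asymptotic energy distribution]\label{thm distribution}
 Let $u$ be a nonzero solution as in Theorem \ref{thm profile}.
 \begin{itemize}
  \item[(i)] If $\tau(+\infty)<+\infty$, then $u$ scatters.
  \item[(ii)] If $\tau(+\infty)=+\infty$, then $u$ does not scatter. In this case every bounded continuous function $\psi$ satisfies
  \[
   \lim_{t\to+\infty}\int_{\Rm^d}\psi\left(\frac{t-|x|}{\tau(t)}\right)e(x,t)\dd x=\int_\Rm\psi\left(\frac1{2\xi^2}\right)|\hat G(\xi)|^2\dd\xi .
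  \]
  \item[(iii)] If $\gamma=1$, then (ii) always occurs, and $\ln t\lesssim\tau(t)\lesssim t^{7/18}$ for large $t$.
 \end{itemize}
\end{theorem}

\begin{remark}
 In case (ii) the energy lies at a distance comparable to $\tau(t)$ behind the cone $|x|=t$, and the energy in the region $|x|>t-C$ tends to zero for every $C$. This is the nonlinear counterpart of the energy retraction found in \cite{LLS}.
\end{remark}

\begin{theorem}[Scattering]\label{thm scattering}
 A localized solution scatters in each of the following cases:
 \begin{itemize}
  \item[(i)] $d\geq4$ and $3\leq\gamma<4$;
  \item[(ii)] $d\geq4$, $3-\sqrt2<\gamma<3$ and $u$ is radial;
  \item[(iii)] $d=3$, $7/3<\gamma<3$ and $u$ is radial.
 \end{itemize}
\end{theorem}

\begin{remark}
 Several questions are left open. We expect $m(t)$ to be bounded, but we only prove a polynomial bound. Thus we do not determine the exact growth of $\tau$ for $\gamma=1$. For $d\geq4$ and $1<\gamma\leq3-\sqrt2$ we do not decide which alternative of Theorem \ref{thm distribution} occurs. The range $d=3$, $1<\gamma\leq7/3$ is not covered, and neither are non-radial solutions with $\gamma<3$ or data without compact support.
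\end{remark}

\section{The structure of this work}

\begin{itemize}
 \item Chapter 2 contains the well-posedness theory, the estimates of the radial kernel and the facts we need on radiation fields.
 \item Chapter 3 proves the decay of the inward energy.
 \item Chapter 4 constructs Klein-Gordon profiles for one-dimensional waves in a time-dependent potential.
 \item Chapter 5 applies this to \eqref{equation} and proves Theorems \ref{thm profile} and \ref{thm distribution}.
 \item Chapter 6 proves Theorem \ref{thm scattering}.
 \item Chapter 7 is an appendix on the group $\mathbf U$.
\end{itemize}

\chapter{Well-posedness and preliminary results}

\section{Well-posedness}

Let $\mathcal N(u)=(|x|^{-\gamma}\ast u^2)u$ and $1/a=1/2-\gamma/(3d)$. The Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
 \|\mathcal N(u)-\mathcal N(v)\|_{L^2}\lesssim\left(\|u\|_{L^a}^2+\|v\|_{L^a}^2\right)\|u-v\|_{L^a}.
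\end{equation}
If $\gamma\leq3$, then $H^1\hookrightarrow L^a$. If $3\leq\gamma<4$, then $d\geq4$, and solutions of $\partial_t^2u-\Delta u=F$ on any interval $[T,T']$ satisfy the Strichartz estimate (see \cite{GVStrichartz})
\begin{equation}\label{Strichartz}
 \|u\|_{L^2L^{2d/(d-3)}}\lesssim_d\|(u,u_t)(T)\|_{\dot H^1\times L^2}+\|F\|_{L^1L^2}.
\end{equation}
In this range H\"older's inequality also gives
\begin{equation}\label{Holder}
 \|u\|_{L^3L^a}\leq\|u\|_{L^2L^{2d/(d-3)}}^{\vartheta}\|u\|_{L^bL^{2^*}}^{1-\vartheta},\qquad
 \vartheta=\frac{2(\gamma-3)}3<\frac23,\quad b=\frac{9-2\gamma}{4-\gamma}\in[3,\infty).
\end{equation}

\begin{proposition}
 Localized solutions exist for all time and conserve the energy. They satisfy $(u,u_t)\in\mathcal C(\Rm;H^1\times L^2)$ and $u\in L^3_{\rm loc}L^a$, are unique in this class, and vanish for $|x|>t\geq t_0$. Radial data give radial solutions.
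\end{proposition}

\begin{proof}
 This is the standard fixed-point argument, compare \cite{MS}. For $\gamma\leq3$ the map $\mathcal N:H^1\to L^2$ is locally Lipschitz. For $\gamma>3$ we use \eqref{HLS}--\eqref{Holder}, where the finiteness of $b$ provides a positive power of the length of the time interval. In both cases the local time of existence depends only on the $H^1\times L^2$ norm of the data. The energy is conserved, and it bounds this norm on bounded time intervals, so the solution is global. The iterates vanish for $|x|>t$ because $\mathcal N(u)$ vanishes wherever $u$ does, and they are radial if the data are.
\end{proof}

We also view $P$ as a functional on $L^2\cap L^a$. Then $P(u)-P(v)=\int_0^1\langle\mathcal N(v+s(u-v)),u-v\rangle\dd s$. By \eqref{HLS}, any curve $u_\varepsilon$ which is continuous in $L^a$ and differentiable in $L^2$ satisfies
\begin{equation}\label{derivative of P}
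 \frac{\rm d}{{\rm d}\varepsilon}P(u_\varepsilon)=\langle\mathcal N(u_\varepsilon),\partial_\varepsilon u_\varepsilon\rangle .
\end{equation}

\section{The radial kernel}

For a radial solution we put $w=\sigma^{1/2}r^{(d-1)/2}u$. By Hardy's inequality, the map $u\mapsto w$ identifies radial functions in $H^1(\Rm^d)$ with $H_0^1(0,\infty)$. We have $m=\int w^2\dd r$ and
\begin{equation}\label{equation of w}
 w_{tt}-w_{rr}+\left(\frac\lambda{r^2}+\Phi\right)w=0,\qquad\Phi(r,t)=\int_0^\infty K(r,r')w(r',t)^2\dd r'.
\end{equation}
Here $K(r,r')$ is the mean of $|x-x'|^{-\gamma}$ over $|x'|=r'$ for a fixed $x$ with $|x|=r$. It is symmetric, homogeneous of degree $-\gamma$ and smooth for $r\neq r'$. Let
\[
 \bar r=\max\{r,r'\},\qquad K^\sharp=-(\partial_r+\partial_{r'})K .
\]
If $\theta$ is the angle between $x$ and $x'$, then $|x-x'|^2=(r-r')^2+2rr'(1-\cos\theta)$. Hence
\begin{equation}\label{K lower}
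 K\geq(r+r')^{-\gamma},\qquad K^\sharp\geq0 .
\end{equation}
An integration in $\theta$ also shows that the mean of $|x-x'|^{-p}$ is bounded by a constant times
\begin{equation}\label{means}
 \bar r^{-p}\quad\hbox{if }0<p<d-1,\qquad\qquad \bar r^{1-d}|r-r'|^{d-1-p}\quad\hbox{if }p>d-1 .
\end{equation}
For $\gamma<d-1$ the kernel is continuous across the diagonal.

\begin{lemma}\label{lemma kernel}
 The following estimates hold for $r\neq r'$.
 \begin{itemize}
  \item[(a)] If $\gamma\leq d-2$, then $K\leq\bar r^{-\gamma}$, $|\nabla K|\lesssim\bar r^{-\gamma-1}$ and $\bar rK^\sharp\geq\gamma K$.
  \item[(b)] If $d=4$ and $2<\gamma<3$, then $K\lesssim\bar r^{-\gamma}$ and $|\nabla K|\lesssim\bar r^{-3}|r-r'|^{2-\gamma}$.
  \item[(c)] If $d=3$ and $7/3<\gamma<3$, then $\bar rK^\sharp\geq\frac85K$.
 \end{itemize}
\end{lemma}

\begin{proof}
 (a) The mean of the superharmonic function $|x|^{-\gamma}$ over a sphere decreases with the radius and is at most the value at the centre. By symmetry, $K\leq\bar r^{-\gamma}$ and both partial derivatives of $K$ are non-positive. Euler's identity $r\partial_rK+r'\partial_{r'}K=-\gamma K$ then gives $\bar rK^\sharp\geq\gamma K$. It also gives the bound on $\nabla K$ when $\min\{r,r'\}\geq\bar r/2$. In the remaining case $|x-x'|\geq\bar r/2$ and the bound is clear.

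 (b) We apply \eqref{means} with $p=\gamma$ and $p=\gamma+1$.

 (c) In dimension 3,
 \begin{equation}\label{K in 3d}
  K=\frac1{2rr'}\int_{|r-r'|}^{r+r'}\varrho^{1-\gamma}\dd\varrho,\qquad K^\sharp=\frac{r+r'}{rr'}\left(K-(r+r')^{-\gamma}\right).
 \end{equation}
 By homogeneity we may take $r=1$ and $r'=s<1$. The convexity of $\varrho^{1-\gamma}$ gives $K\geq1$, thus
 \[
  \frac{K^\sharp}K\geq\frac{(1+s)-(1+s)^{1-\gamma}}s\geq2-2^{1-\gamma}>\frac85 .
 \]
 The second inequality holds because the numerator is concave and vanishes at $s=0$. The last one holds because $2^{4/3}>5/2$.
\end{proof}

\section{Radiation fields}

We use the following theorem of Friedlander \cite{Friedlander}, in the form given in \cite[Section 2]{DKM}.

\begin{theorem}\label{radiation}
 Let $d\geq3$. For every finite-energy free wave $v$ there is $G_+\in L^2(\Rm\times\mathbb S^{d-1})$ such that
 \[
  \lim_{t\to+\infty}\left\|(v_t,\nabla v)(x,t)-|x|^{-\frac{d-1}2}G_+\left(|x|-t,\frac x{|x|}\right)\left(1,-\frac x{|x|}\right)\right\|_{L^2(\Rm^d)}=0 .
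 \]
 The energy of $v$ is $\|G_+\|^2$, and every element of $L^2(\Rm\times\mathbb S^{d-1})$ arises in this way.
\end{theorem}

\chapter{Inward/outward energy theory}

In this chapter $u$ is a localized solution and $t\geq t_0$. As in \cite{ShenInward,LLS} we use the operators
\[
 \mathbf Lu=u_r+\frac{d-1}{2r}u,\qquad\mathbf L_\pm u=\mathbf Lu\pm u_t,
\]
for which $\|u_r\|^2=\|\mathbf Lu\|^2+\lambda\|u/r\|^2$. The non-directional energy and the inward energy are
\begin{align*}
 E'(t)&=\frac12\|\slashed\nabla u\|^2+\frac\lambda2\left\|\frac ur\right\|^2+P(t),\\
 E_-(t)&=\frac14\|\mathbf L_+u\|^2+\frac12E'(t)=\frac12\left(E+\int_{\Rm^d}u_t\mathbf Lu\dd x\right).
\end{align*}
The prime in $E'$ is not a derivative. We also need the weighted energy
\[
 Q(t)=tE+\int_{\Rm^d}r\,u_t\mathbf Lu\dd x=\int_{\Rm^d}\left(\frac{t+r}4|\mathbf L_+u|^2+\frac{t-r}4|\mathbf L_-u|^2\right){\rm d}x+tE'(t).
\]
All terms in the last expression are non-negative, since $u$ vanishes for $r>t$. In particular
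\begin{equation}\label{Q lower}
 Q\geq tP,\qquad Q\geq t\left(E_-+\frac12P\right).
\end{equation}

\section{Morawetz identities}

\begin{lemma}\label{lemma Morawetz}
 We have $\frac{{\rm d}Q}{{\rm d}t}=(3-\gamma)P$. If in addition $u$ is radial, $\gamma\leq3$ and $\bar rK^\sharp\geq cK$, then
 \[
  \frac{{\rm d}E_-}{{\rm d}t}\leq-\frac c{2t}P
 \]
 in the sense of distributions.
\end{lemma}

\begin{proof}
 Smooth solutions of $\partial_t^2u-\Delta u=F$ with compact support in space satisfy the classical relations \cite{Morawetz61,Morawetz68}
 \begin{align*}
  \frac{\rm d}{{\rm d}t}\int r\,u_t\mathbf Lu\dd x&=-\frac12\int\left(|u_t|^2+|\nabla u|^2\right){\rm d}x+\int F\,r\mathbf Lu\dd x,\\
  \frac{\rm d}{{\rm d}t}\int u_t\mathbf Lu\dd x&\leq\int F\,\mathbf Lu\dd x .
 \end{align*}
 By approximation, their integrated forms remain true for our solution, with $F=-\Phi u\in L^1_{\rm loc}L^2$.

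 Fix a time at which $u\in L^a$. The functions $u_\ell=\ell^{(d-1)/2}u(\ell x)$ satisfy $P(u_\ell)=\ell^{\gamma-2}P(u)$. Differentiating at $\ell=1$ by \eqref{derivative of P}, we find $\int\Phi u\,r\mathbf Lu\dd x=(\gamma-2)P$. Therefore
 \[
  \frac{{\rm d}Q}{{\rm d}t}=E-(E-P)-(\gamma-2)P=(3-\gamma)P .
 \]
 In the radial case we apply \eqref{derivative of P} to the functions $u_\varepsilon$ which correspond to $w(r-\varepsilon)$, $\varepsilon\geq0$, where $w$ is extended by zero. This curve is continuous in $H^1\hookrightarrow L^a$. Since $K^\sharp\geq0$, Fatou's lemma gives
 \begin{align*}
  \int\Phi u\,\mathbf Lu\dd x&=\lim_{\varepsilon\to0^+}\frac14\iint\frac{K(r,r')-K(r+\varepsilon,r'+\varepsilon)}\varepsilon\,w(r)^2w(r')^2\dd r\dd r'\\
  &\geq\frac14\iint K^\sharp\,w(r)^2w(r')^2\dd r\dd r'\geq\frac ctP .
 \end{align*}
 In the last step we use $\bar r\leq t$ on the support.
\end{proof}

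\section{Decay of the inward energy}

\begin{proposition}\label{prop decay}
 The estimate $Q(t)\lesssim t^{1-\kappa}$ holds with the following exponents:
 \begin{itemize}
  \item[(a)] $\kappa=\min\{\gamma-2,1\}$, if $\gamma>2$;
  \item[(b)] $\kappa=2/9$, if $u$ is radial and \eqref{range} holds;
  \item[(c)] $\kappa=\sqrt2-1$, if $u$ is radial, \eqref{range} holds and $\gamma>3-\sqrt2$;
  \item[(d)] $\kappa=5/8$, if $u$ is radial, $d=3$ and $7/3<\gamma<3$.
 \end{itemize}
\end{proposition}

\begin{proof}
 Part (a) follows from $\frac{{\rm d}Q}{{\rm d}t}=(3-\gamma)P$ and $0\leq P\leq Q/t$. For the other parts let $0<\kappa<1$ and
 \[
  Y=E_-+\frac\kappa{1-\kappa}\cdot\frac Qt .
 \]
 By \eqref{Q lower} we have
 \[
  \frac\kappa{1-\kappa}\cdot\frac Qt=\frac{\kappa^2}{1-\kappa}\cdot\frac Qt+\kappa\frac Qt\geq\kappa Y+\frac\kappa2P .
 \]
 Lemma \ref{lemma Morawetz} then yields
 \[
  t\frac{{\rm d}Y}{{\rm d}t}\leq-\kappa Y+\left(\frac{\kappa(3-\gamma)}{1-\kappa}-\frac{c+\kappa}2\right)P .
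 \]
 Thus $t^\kappa Y$ is non-increasing, and the estimate follows, provided that
 \[
  2\kappa(3-\gamma)\leq(c+\kappa)(1-\kappa).
 \]
 We check this with the constants $c$ of Lemma \ref{lemma kernel}. In case (b) we have $c=\gamma\geq1$, the left side is at most $72/81$, and the right side is at least $77/81$. In case (c) we have $c=\gamma$, and the number $4-2\sqrt2$ lies between the two sides. In case (d) we have $c=8/5$, the left side is at most $5/6$, and the right side is $267/320>5/6$.
\end{proof}

For radial solutions we introduce the outward and inward components
\[
 g_+=\frac12(w_t-w_r),\qquad g_-=\frac12(w_t+w_r),
\]
so that $E=\|g_+\|^2+\|g_-\|^2+E'$.

\begin{corollary}\label{cor decay}
 Let $u$ be radial and $Q(t)\lesssim t^{1-\kappa}$ with $\kappa>0$. Then
 \begin{gather}
  \int_0^t\left(g_-^2+\frac{t-r}tg_+^2\right){\rm d}r+E'(t)\lesssim t^{-\kappa},\qquad m(t)\lesssim t^{\frac{\gamma-\kappa}2},\label{decay 1}\\
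  \int_0^{t/2}\left(w_t^2+w_r^2+\frac{w^2}{r^2}\right){\rm d}r\lesssim t^{-\kappa}.\label{decay 2}
 \end{gather}
 Moreover $\|g_+\|^2\to E$ and
 \begin{equation}\label{reduction to g}
  \lim_{t\to+\infty}\left\|(u_t,\nabla u)-\sigma^{-1/2}r^{-\frac{d-1}2}g_+\left(1,-\frac x{|x|}\right)\right\|_{L^2(\Rm^d)}=0 .
 \end{equation}
\end{corollary}

\begin{proof}
 The first estimate is read off from the formula for $Q$. By \eqref{K lower} we have $m^2\leq4(2t)^\gamma P$, which gives the second. Estimate \eqref{decay 2} follows from \eqref{decay 1} and Hardy's inequality on $(0,t/2)$. We also have $\int_{t/2}^tw^2r^{-2}\dd r\lesssim mt^{-2}\to0$, because $\gamma<4$. Hence $\|w/r\|\to0$. Together with $\|g_-\|\to0$ and $E'\to0$, this proves the last two claims.
\end{proof}

\chapter{Scattering profiles for time-dependent potentials}

This chapter is about a linear equation on the real line. Its main result is the following.

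\begin{proposition}\label{prop linear}
 Let $V$ be a real-valued, bounded and Lipschitz function on $\Rm\times[t_0,\infty)$. Let $z\in\mathcal C([t_0,\infty);H^1(\Rm))\cap\mathcal C^1([t_0,\infty);L^2(\Rm))$ be real-valued, have compact support at each time, and solve
 \[
  z_{tt}-z_{rr}+Vz=F .
 \]
 Put $h_\pm=\frac12(z_t\mp z_r)$. Assume that $\|h_+\|$ is bounded, that $\|h_-\|\to0$, and that
 \[
  \eta(t)=\|F\|+\|V\|_{L^\infty}^2+\|V_t\|_{L^\infty}\|h_-\|+\|V_r\|_{L^\infty}\left(1+\|z\|^2+\int_{t_0}^t\|V\|_{L^\infty}\dd t'\right)
 \]
 is integrable on $[t_0,\infty)$. Let $\tau(t)=\int_{t_0}^tV(t',t')\dd t'$. Then $\mathbf U(-\tau(t))\left[h_+(\cdot+t,t)\right]$ converges in $L^2(\Rm)$ as $t\to+\infty$.
\end{proposition}

\section{The idea}

The two components of $z$ satisfy
\begin{equation}\label{system}
 (\partial_t\pm\partial_r)h_\pm=\frac12(F-Vz),\qquad z_r=h_--h_+ .
\end{equation}
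Let $y=r-t$. If we neglect $F$ and $h_-$ and freeze $V$ at $y=0$, we obtain $2\partial_t\partial_yh_+=V(t,t)h_+$. The new time $\tau$ removes the coefficient. For $V=1/r$, with $\tau$ taken to be $\ln(t+r)$, the variables $(X,T)$ of Section 1.3 are exactly those of \cite{LLS}. We let $\tau$ depend on $t$ alone, because our potential varies slowly in $r$ but may oscillate in $t$.

Three points need proof. First, the operator $\partial_y^{-1}$ is unbounded, so we have to show that $h_+$ stays in a compact band of nonzero frequencies. Second, the term $Vh_-$ need not be integrable in time, and we remove it by a normal form in the sense of Shatah \cite{Shatah}. Third, we have to justify freezing $V$, which we do by Cook's method.

We shall repeatedly use a standard commutator estimate. If $\mathbf A$ is the convolution with a Schwartz function $k$, then Young's inequality gives
\begin{equation}\label{commutator}
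 \|[V,\mathbf A]\|_{L^2\to L^2}\leq\|V_r\|_{L^\infty}\int_\Rm|x||k(x)|\dd x .
\end{equation}
If $\mathbf A$ is also real and skew-adjoint, then $2\langle V\mathbf Af,f\rangle=\langle[V,\mathbf A]f,f\rangle$ for real $f$.

\section{Localization in frequency}

Fix an even smooth function $0\leq\varphi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\mathbf P_N$ be the Fourier multiplier $\varphi(\xi/N)$. For $N\geq2$, let $\mathbf B_N=\mathbf P_N-\mathbf P_{1/N}$. Its symbol takes values in $[0,1]$ and is compactly supported in $\Rm\setminus\{0\}$.

\begin{lemma}\label{lemma frequency}
 For every $\varepsilon>0$ there are $T$ and $N$ such that $\|(1-\mathbf B_N)h_+(t)\|\leq\varepsilon$ for all $t\geq T$.
\end{lemma}

\begin{proof}
 For any $N>0$ the operator $\mathbf A=\mathbf P_N\partial_r$ is real and skew-adjoint, and the integral in \eqref{commutator} does not depend on $N$. We consider the localized momentum
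 \[
  M_N(t)=\langle\mathbf P_Nh_+,h_+\rangle-\langle\mathbf P_Nh_-,h_-\rangle=-\langle z_t,\mathbf Az\rangle .
 \]
 Since $\langle z_t,\mathbf Az_t\rangle=\langle z_{rr},\mathbf Az\rangle=0$, we have
 \[
  \left|\frac{{\rm d}M_N}{{\rm d}t}\right|=\left|\langle F,\mathbf Az\rangle-\frac12\langle[V,\mathbf A]z,z\rangle\right|\lesssim\|F\|+\|V_r\|_{L^\infty}\|z\|^2\leq\eta(t),
 \]
 uniformly in $N$. Hence for all $t\geq T$ and $N>0$,
 \[
  \left|\langle\mathbf P_Nh_+(t),h_+(t)\rangle-\langle\mathbf P_Nh_+(T),h_+(T)\rangle\right|\leq\delta(T),
 \]
 where $\delta(T)=C\int_T^\infty\eta\dd t+2\sup_{t\geq T}\|h_-\|^2$ tends to zero. Letting $N\to\infty$, we obtain the same bound with the identity in place of $\mathbf P_N$. Therefore
 \[
  \|(1-\mathbf B_N)h_+(t)\|^2\leq\langle(1-\mathbf B_N)h_+(t),h_+(t)\rangle\leq\langle(1-\mathbf B_N)h_+(T),h_+(T)\rangle+3\delta(T).
 \]
 We choose first $T$ and then $N$ large.
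\end{proof}

\section{Removal of the inward part}

We now fix $\mathbf B=\mathbf B_N$ and allow constants to depend on $N$. Choose a real even function $\beta\in\mathcal C_0^\infty(\Rm\setminus\{0\})$ equal to $1$ on the support of the symbol of $\mathbf B$. Let $\mathbf I$ be the Fourier multiplier $\beta(\xi)/(\ii\xi)$. It is real and skew-adjoint and has a Schwartz kernel. It satisfies
\[
 \mathbf I\,\partial_r\mathbf B=\mathbf B,\qquad e^{\tau\mathbf I/2}\mathbf B=\mathbf U(\tau)\mathbf B .
\]
Below, $O(\eta)$ denotes a function whose $L^2$ norm is at most $C\eta(t)$.

\begin{lemma}\label{lemma normal form}
 The function $f=\mathbf Bh_++\frac14V\mathbf I^2\mathbf Bh_-$ satisfies $\|f-\mathbf Bh_+\|\to0$ and
 \[
  (\partial_t+\partial_r)f=\frac12V\mathbf If+O(\eta).
 \]
\end{lemma}

\begin{proof}
 The first claim is clear. By \eqref{commutator} and \eqref{system},
 \[
  \mathbf B(Vz)=V\mathbf Bz+O(\eta)=V\mathbf I\mathbf B(h_--h_+)+O(\eta).
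 \]
 Consequently
 \begin{equation}\label{band system}
  (\partial_t\pm\partial_r)\mathbf Bh_\pm=\frac12V\mathbf I\mathbf B(h_+-h_-)+O(\eta).
 \end{equation}
 The correction $n=\frac14V\mathbf I^2\mathbf Bh_-$ satisfies
 \[
  (\partial_t+\partial_r)n=\frac14(V_t+V_r)\mathbf I^2\mathbf Bh_-+\frac14V\mathbf I^2(\partial_t-\partial_r)\mathbf Bh_-+\frac12V\mathbf I\mathbf Bh_- .
 \]
 The first term on the right is $O(\eta)$ by the definition of $\eta$. By \eqref{band system} the norm of the second is $\lesssim\|V\|_{L^\infty}^2+\eta$, so it is $O(\eta)$ as well. The third cancels the term containing $h_-$ in \eqref{band system}. Thus $(\partial_t+\partial_r)f=\frac12V\mathbf I\mathbf Bh_++O(\eta)$. Finally $V\mathbf In=O(\eta)$, so $\mathbf Bh_+$ may be replaced by $f$.
\end{proof}

\section{Convergence of the profile}

\begin{proof}[Proof of Proposition \ref{prop linear}]
 We write $\tilde f(y,t)=f(y+t,t)$, and similarly for $V$ and $h_+$. By \eqref{commutator},
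 \[
  |\langle\tilde V\mathbf I\psi,\psi\rangle|\lesssim\eta(t)\|\psi\|^2 .
 \]
 Gronwall's inequality therefore shows that any solution of $\psi_t=\frac12\tilde V\mathbf I\psi+R$ satisfies
 \begin{equation}\label{stability}
  \|\psi(t)\|\leq C\left(\|\psi(T)\|+\int_T^t\|R\|\dd t'\right),\qquad t\geq T\geq t_0,
 \end{equation}
 with $C$ independent of $T$ and $t$.

 Given $T$, let $\phi$ solve $\phi_t=\frac12\tilde V\mathbf I\phi$ with $\phi(T)=\tilde f(T)$. This is a linear ordinary differential equation both in $L^2$ and in $L^2((1+y^2){\rm d}y)$. The datum belongs to the latter space, since $z$ has compact support and $\mathbf B$, $\mathbf I$ have Schwartz kernels. By \eqref{stability} and Lemma \ref{lemma normal form}, $\|\phi(t)\|$ is bounded and
 \begin{equation}\label{comparison}
  \sup_{t\geq T}\|\tilde f(t)-\phi(t)\|\lesssim\int_T^\infty\eta\dd t .
 \end{equation}
 The function $y\phi$ solves the same equation with the source $\frac12\tilde V[y,\mathbf I]\phi$, and $[y,\mathbf I]$ is bounded on $L^2$. Another application of \eqref{stability} gives
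 \[
  \|y\phi(t)\|+\|y\mathbf I\phi(t)\|\leq C_T\left(1+\int_{t_0}^t\|V\|_{L^\infty}\dd t'\right).
 \]
 We have $\frac{{\rm d}\tau}{{\rm d}t}=\tilde V(0,t)$ and $|\tilde V(y,t)-\tilde V(0,t)|\leq\|V_r\|_{L^\infty}|y|$. As $e^{-\tau\mathbf I/2}$ is unitary, it follows that
 \[
  \left\|\frac{\rm d}{{\rm d}t}\,e^{-\tau(t)\mathbf I/2}\phi(t)\right\|=\frac12\left\|\big(\tilde V-\tilde V(0,t)\big)\mathbf I\phi\right\|\leq C_T\,\eta(t).
 \]
 Hence $e^{-\tau(t)\mathbf I/2}\phi(t)$ converges in $L^2$. The right side of \eqref{comparison} tends to zero as $T\to\infty$, so $e^{-\tau(t)\mathbf I/2}\tilde f(t)$ satisfies the Cauchy criterion. By Lemma \ref{lemma normal form}, $\mathbf U(-\tau(t))\mathbf B_N\tilde h_+(t)$ converges for every $N$. Lemma \ref{lemma frequency} now shows that $\mathbf U(-\tau(t))\tilde h_+(t)$ satisfies the Cauchy criterion too.
\end{proof}

\chapter{Asymptotic behaviour of radial solutions}

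\section{Reduction to the real line}\label{sec reduction}

In this section $u$ is a radial localized solution with $Q(t)\lesssim t^{1-\kappa}$ and $\kappa>0$. We assume that the kernel falls under case (a) or (b) of Lemma \ref{lemma kernel}. Fix a smooth function $0\leq\chi\leq1$ which vanishes on $(-\infty,1/4]$ and equals $1$ on $[1/2,\infty)$. For $r\in\Rm$ we define
\[
 z(r,t)=\chi(r/t)\,w(r,t),\qquad V(r,t)=\Phi(r^*,t),
\]
where $r^*$ is the point of $[t/4,t]$ nearest to $r$. Then $V=\Phi$ on the support of $z$, and the function $\tau$ of Proposition \ref{prop linear} is the clock \eqref{clock}. Let
\[
 D(t)=\sup_{t/4\leq r\leq t}\int_0^t|\nabla K(r,r')|\,w(r',t)^2\dd r' .
\]

\begin{lemma}\label{lemma reduction}
 With the notations of Proposition \ref{prop linear} we have $\|z\|^2\leq m$ and
 \begin{gather*}
  \|F\|\lesssim t^{-1-\kappa/2},\qquad\|h_-\|+\|h_+-g_+\|\lesssim t^{-\kappa/2},\\
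  \|V\|_{L^\infty}\lesssim mt^{-\gamma},\qquad\|V_r\|_{L^\infty}\leq D,\qquad\|V_t\|_{L^\infty}\lesssim m^{1/2}t^{-\gamma-\kappa/2}+D .
 \end{gather*}
\end{lemma}

\begin{proof}
 Write $\chi$ for $\chi(r/t)$. By \eqref{equation of w},
 \[
  F=-\frac\lambda{r^2}\chi w+2(\chi_tw_t-\chi_rw_r)+(\chi_{tt}-\chi_{rr})w,\qquad h_\pm=\chi g_\pm+\frac12(\chi_t\mp\chi_r)w .
 \]
 The derivatives of $\chi$ of order $j\geq1$ are $O(t^{-j})$ and are supported in $t/4\leq r\leq t/2$. The first line of estimates thus follows from \eqref{decay 1} and \eqref{decay 2}.

 The bounds on $V$ and $V_r$ follow from \eqref{equation of w} and $K\lesssim\bar r^{-\gamma}$. For the last bound we use $2ww_t=4wg_--(w^2)_r$ and integrate by parts:
 \[
  \Phi_t(r,t)=4\int_0^tK\,w\,g_-\dd r'+\int_0^t\partial_{r'}K\,w^2\dd r' .
 \]
 There are no boundary terms, since $w$ vanishes at $r'=0$ and $r'=t$. For $t/4\leq r\leq t$ this gives $|\Phi_t|\lesssim t^{-\gamma}m^{1/2}\|g_-\|+D$. The dependence of $r^*$ on $t$ contributes at most another $D$ to $V_t$.
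\end{proof}

\section{The scattering profile}

\begin{proof}[Proof of Theorem \ref{thm profile}]
 By Proposition \ref{prop decay} we may take $\kappa=2/9$. Since $\gamma\geq1$, \eqref{decay 1} gives
 \begin{equation}\label{size of V}
  mt^{-\gamma}\lesssim t^{-11/18},\qquad m^2t^{-\gamma}\lesssim t^{-2/9},\qquad m^{1/2}t^{-\gamma}\lesssim t^{-29/36}.
 \end{equation}
 By Lemma \ref{lemma kernel}(a) we have $D\lesssim mt^{-\gamma-1}$. Lemma \ref{lemma reduction} then bounds the terms of $\eta$ as follows:
 \begin{gather*}
  \|F\|\lesssim t^{-10/9},\qquad\|V\|_{L^\infty}^2\lesssim t^{-11/9},\qquad\|V_t\|_{L^\infty}\|h_-\|\lesssim t^{-11/12}\,t^{-1/9}=t^{-37/36},\\
  \|V_r\|_{L^\infty}\|z\|^2\lesssim t^{-11/9},\qquad\|V_r\|_{L^\infty}\left(1+\int_{t_0}^t\|V\|_{L^\infty}\dd t'\right)\lesssim t^{-29/18}\,t^{7/18}=t^{-11/9}.
 \end{gather*}
 All of them are integrable. Proposition \ref{prop linear} provides a real-valued $G\in L^2(\Rm)$ with
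 \begin{equation}\label{convergence of h}
  \lim_{t\to+\infty}\left\|h_+(\cdot+t,t)-\mathbf U(\tau(t))G\right\|=0 .
 \end{equation}
 Since $\|h_+-g_+\|\to0$, Corollary \ref{cor decay} gives $\|G\|^2=E$ and the stated limit.
\end{proof}

\section{Energy distribution}

\begin{proof}[Proof of Theorem \ref{thm distribution}]
 (i) If $\tau(+\infty)$ is finite, then $\mathbf U(\tau(t))G$ converges in $L^2$ to $\mathbf U(\tau(+\infty))G$. By Theorem \ref{radiation} there is a free wave whose radiation field is $\sigma^{-1/2}\mathbf U(\tau(+\infty))G$. By Theorem \ref{thm profile}, $u$ scatters to this wave.

 (ii) Theorem \ref{thm profile} and $P\to0$ imply
 \[
  \int_{\Rm^d}\psi\left(\frac{t-|x|}{\tau(t)}\right)e\dd x=\int_{-t}^\infty\psi\left(-\frac y{\tau(t)}\right)|\mathbf U(\tau(t))G|^2\dd y+o(1).
 \]
 Taking $\psi=1$ and using $\|G\|^2=E$, we see that the integral of $|\mathbf U(\tau(t))G|^2$ over $y<-t$ tends to zero. The limit law now follows from Lemma \ref{lemma appendix}. For $\psi(s)=e^{-|s|}$ the limit is strictly less than $E$. If $u$ scattered, Theorem \ref{radiation} would show that this limit equals $\psi(0)E=E$. Hence $u$ does not scatter.

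 (iii) By \eqref{convergence of h} and $z_r=h_--h_+$, the function $|\xi\hat z(\xi,t)|$ converges to $|\hat G(\xi)|$ in $L^2$. Thus for every $\delta>0$,
 \[
  \liminf_{t\to+\infty}m(t)\geq\lim_{t\to+\infty}\int_{|\xi|>\delta}|\hat z(\xi,t)|^2\dd\xi=\int_{|\xi|>\delta}\frac{|\hat G(\xi)|^2}{\xi^2}\dd\xi .
 \]
 The right side is positive for small $\delta$, because $\|G\|^2=E>0$. If $\gamma=1$, then \eqref{K lower} gives $\Phi(t,t)\geq m(t)/(2t)$, so $\tau(t)\gtrsim\ln t$ for large $t$. The upper bound follows from \eqref{size of V}.
\end{proof}

\chapter{Scattering}

This chapter proves the three parts of Theorem \ref{thm scattering} in turn.

\section{Solutions without symmetry}

Let $d\geq4$ and $3\leq\gamma<4$. By Proposition \ref{prop decay}(a), $Q$ is bounded. Since $\lambda>0$, this implies
\[
 \|\slashed\nabla u\|+\|u/r\|\lesssim t^{-1/2}.
\]
At a fixed time we consider the function $\zeta(s,\omega)=e^{(d-2)s/2}u(e^s\omega)$ on $\Rm\times\mathbb S^{d-1}$. It satisfies
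\[
 \|\zeta\|_{L^{2^*}}=\|u\|_{L^{2^*}},\qquad\|\zeta_s\|\lesssim\|\nabla u\|\lesssim1,\qquad\|\nabla_\omega\zeta\|+\|\zeta\|\lesssim t^{-1/2}.
\]
We apply the Sobolev embedding $H^1\hookrightarrow L^{2^*}$ on the cylinder to $\zeta(\ell s,\omega)$, with $\ell=t^{-1/2}$. This gives
\[
 \|u(t)\|_{L^{2^*}}\lesssim\ell^{-1/d}\left(\ell\|\zeta_s\|+\|\nabla_\omega\zeta\|+\|\zeta\|\right)\lesssim t^{-\frac{d-1}{2d}}.
\]
As $b\geq3$ and $d\geq4$, we have $b(d-1)/(2d)>1$. Hence $\varepsilon(T)=\|u\|_{L^bL^{2^*}([T,\infty)\times\Rm^d)}$ tends to zero. By \eqref{HLS}--\eqref{Holder}, the norm $S(T')=\|u\|_{L^2L^{2d/(d-3)}([T,T']\times\Rm^d)}$ is finite and satisfies
\[
 S(T')\leq CE^{1/2}+C\varepsilon(T)^{3(1-\vartheta)}S(T')^{3\vartheta}.
\]
For large $T$ a continuity argument bounds $S(T')$ uniformly in $T'$. Then \eqref{HLS} and \eqref{Holder} give $\Phi u\in L^1L^2([T,\infty)\times\Rm^d)$, and $u$ scatters by Duhamel's formula. This proves part (i).

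\section{Radial solutions in dimensions $d\geq4$}

Let $3-\sqrt2<\gamma<3$. Suppose first that $\gamma\leq d-2$. Proposition \ref{prop decay}(c) and \eqref{decay 1} give
\[
 \Phi(t,t)\leq mt^{-\gamma}\lesssim t^{-(\gamma+\sqrt2-1)/2}.
\]
This is integrable, so $u$ scatters by Theorem \ref{thm distribution}(i).

The remaining case is $d=4$, $2<\gamma<3$. We use Section \ref{sec reduction} with $\kappa=\gamma-2$, which is allowed by Proposition \ref{prop decay}(a). Then $m\lesssim t$ and $\|w\|_{L^\infty}^2\leq2\|w\|\|w_r\|\lesssim t^{1/2}$. We apply Lemma \ref{lemma kernel}(b) and split the integral defining $D$ at $|r-r'|=t^{1/2}$:
\[
 D\lesssim t^{-3}\left(t^{\frac{3-\gamma}2}\,t^{\frac12}+t^{\frac{2-\gamma}2}\,t\right)\lesssim t^{-1-\gamma/2}.
\]
Lemma \ref{lemma reduction} now yields
\[
 \|F\|+\|V_r\|_{L^\infty}(1+\|z\|^2)\lesssim t^{-\gamma/2},\qquad\|V\|_{L^\infty}+\|V_t\|_{L^\infty}\lesssim t^{1-\gamma}.
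\]
Both bounds are integrable, so $\eta$ is integrable and $\tau(+\infty)$ is finite. By Proposition \ref{prop linear}, $g_+(\cdot+t,t)$ converges in $L^2$. Scattering follows from \eqref{reduction to g} and Theorem \ref{radiation}. This proves part (ii).

\section{Radial solutions in dimension 3}

Let $d=3$ and $7/3<\gamma<3$. The kernel is now singular on the diagonal. We integrate along characteristic lines in a slowly widening layer, as Shen \cite{ShenRadial} did for the power nonlinearity. By Proposition \ref{prop decay}(d) we may take $\kappa=5/8$. Since $\gamma>7/3$, we can fix a number $\nu>3/8$ with
\begin{equation}\label{choice of nu}
 \nu(5-\gamma)<1,\qquad\nu(4-\gamma)<\frac58 .
\end{equation}
Let $L=L(t)=t^\nu$, and let $t$ be so large that $L\leq t/2$.

We first bound the charge near the cone. If $\ell\leq t/2$ and $r,r'\in[t-\ell,t]$, then \eqref{K in 3d} gives
\[
 K(r,r')\geq\frac1{2t^2}\int_\ell^{2\ell}\varrho^{1-\gamma}\dd\varrho\gtrsim t^{-2}\ell^{2-\gamma}.
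\]
If $\ell\geq t/2$, the same lower bound holds for all $r,r'\in(0,t]$ by \eqref{K lower}. Since $P\lesssim t^{-5/8}$, we obtain for every $\ell>0$
\begin{equation}\label{layer charge}
 \int_{t-r<\ell}w^2\dd r\lesssim t^{11/16}\,\ell^{\gamma/2-1}.
\end{equation}
We also have $w^2\lesssim t-r$ for $r\leq t$, because $w(t,t)=0$ and $\|w_r\|$ is bounded.

Now let $t-L\leq r\leq t$. By \eqref{means}, $K(r,r')\lesssim t^{-2}|r-r'|^{2-\gamma}$. In the integral defining $\Phi$ we use the pointwise bound on $w$ where $t-r'\leq2L$. Where $2^jL\leq t-r'\leq2^{j+1}L$ with $j\geq1$, we use \eqref{layer charge}. The resulting series converges because $\gamma>2$, and we find
\[
 \Phi(r,t)\lesssim t^{-2}L^{4-\gamma}+t^{-21/16}L^{1-\gamma/2}.
\]
Since $\|w\|_{L^2(t-L,t)}\lesssim L$, it follows that
\[
 \|\Phi w\|_{L^2(t-L,t)}\lesssim t^{-2+\nu(5-\gamma)}+t^{-21/16+\nu(4-\gamma)/2}.
\]
By \eqref{choice of nu} the right side is integrable. Denote its integral over $[T,\infty)$ by $\delta(T)$.

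Put $\tilde g(y,t)=g_+(y+t,t)$, extended by zero outside $[-t,0]$. As $\lambda=0$, we have $(\partial_t+\partial_r)g_+=-\frac12\Phi w$ for $r>0$. Therefore
\[
 \|\tilde g(t)-\tilde g(T)\|_{L^2(-L(T),0)}\lesssim\delta(T),\qquad t\geq T .
\]
Thus $\tilde g(t)$ converges in $L^2_{\rm loc}$ to a function $G$, which belongs to $L^2(\Rm)$ by Fatou's lemma. Moreover $\|\tilde g(T)-G\|_{L^2(-L(T),0)}\lesssim\delta(T)$. Outside the layer, \eqref{decay 1} gives
\[
 \int_{y<-L(T)}|\tilde g(y,T)|^2\dd y\lesssim\frac{T^{3/8}}{L(T)}\longrightarrow0 .
\]
Hence $\tilde g(T)\to G$ in $L^2(\Rm)$. Scattering follows from \eqref{reduction to g} and Theorem \ref{radiation}. This completes the proof of Theorem \ref{thm scattering}.

\chapter{Appendix}

The following lemma describes how the Klein-Gordon group spreads a function. It expresses the familiar fact that each frequency travels at its group velocity.

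\begin{lemma}\label{lemma appendix}
 If $G\in L^2(\Rm)$ and $\psi$ is bounded and continuous, then
 \[
  \lim_{\tau\to+\infty}\int_\Rm\psi\left(-\frac y\tau\right)|\mathbf U(\tau)G(y)|^2\dd y=\int_\Rm\psi\left(\frac1{2\xi^2}\right)|\hat G(\xi)|^2\dd\xi .
 \]
\end{lemma}

\begin{proof}
 By L\'evy's continuity theorem it is enough to treat $\psi(s)=e^{-\ii ks}$ with $k\in\Rm$. By Plancherel's theorem the integral on the left is then
 \[
  \int_\Rm\exp\left(-\frac{\ii k}{2\xi(\xi-k/\tau)}\right)\hat G\left(\xi-\frac k\tau\right)\overline{\hat G(\xi)}\dd\xi .
 \]
 As $\tau\to+\infty$, the translate $\hat G(\cdot-k/\tau)$ converges to $\hat G$ in $L^2$. The exponential factor has modulus one and converges almost everywhere to $e^{-\ii k/(2\xi^2)}$. Dominated convergence finishes the proof.
\end{proof}

\end{document}
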